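\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Complete $0.6572$-EFX Allocations in Strongly Polynomial Time,\\
and Factors Above $1/\sqrt2$ for Near-Favourite Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any number of agents with non-negative additive valuations, we compute a complete $0.6572$-EFX allocation in strongly polynomial time. This improves the factor $0.6477$ of Prakash HV's strongly polynomial algorithm. It falls short of the existence factor $1/\sqrt2$ announced in the revision of that work.

We exceed $1/\sqrt2$ under one extra hypothesis. Suppose the agents can be matched to distinct goods so that each receives at least a $1/\gamma$ fraction of the value of their favourite good, where $1\le\gamma<\sqrt2$. Then a complete $\frac{\gamma+2}{2\gamma+2}$-EFX allocation can be found in polynomial time. In particular, agents with distinct favourite goods have a complete $3/4$-EFX allocation.
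\end{abstract}

\section{Introduction}

An allocation of indivisible goods is $\alpha$-EFX if each agent's own bundle is worth, to that agent, at least $\alpha$ times what is left of any bundle after any one good is deleted. It is complete if all goods are assigned. The central question is whether additive valuations always admit a complete allocation with $\alpha=1$. We write $n$ and $m$ for the numbers of agents and goods.

For several years the best general factor was $(\sqrt5-1)/2$ \citep{amanatidis2020,farhadi2021}. \citet{hv2026} raised it to $0.6477$ with a strongly polynomial algorithm. Our first result improves that theorem.

\begin{theorem}\label{thm:main}
Let $\alpha=0.657298\ldots$ be the real root of $2x^3+x^2-1$. Every instance with non-negative additive valuations has a complete $\alpha$-EFX allocation, and one can be computed with $O(n^2m^3+n^4m^2)$ arithmetic operations and comparisons. For rational valuations and any fixed factor below $\alpha$, such as $0.6572$, the algorithm is strongly polynomial.
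\end{theorem}

The December 2026 revision of \citet{hv2026} is titled \emph{$1/\sqrt2$-EFX Allocations Exist}. As an existence statement, Theorem~\ref{thm:main} is weaker than this. We have seen only the title of the revision. We use nothing from it, and we do not know whether it contains an efficient algorithm. We were not able to beat $1/\sqrt2$ on all instances. Our second result beats it when the competition for the best goods is limited.

\begin{theorem}\label{thm:near}
Let $1\le\gamma\le\sqrt2$. Suppose there are distinct goods $a_i$, one for each agent $i$, such that $\gamma\,v_i(a_i)\ge v_i(g)$ for every agent $i$ and good $g$. Then a complete $\frac{\gamma+2}{2\gamma+2}$-EFX allocation exists and can be computed in polynomial time.
\end{theorem}

This factor is larger than $1/\sqrt2$ for every $\gamma<\sqrt2$. The case $\gamma=1$ reads as follows.

\begin{corollary}
If the agents can be assigned distinct favourite goods, then there is a complete $3/4$-EFX allocation.
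\end{corollary}

Theorem~\ref{thm:main} keeps the plan of \citet{hv2026}: rescale the valuations using a matching, build a small partial allocation, and complete it by moving bundles in a graph of thresholds. The new ingredient is the partial allocation. It has no bundle of three goods. An agent may give up a matched good for two unassigned goods, after which we repair the matching and its prices. This gives a much stronger bound on the second-best unassigned good of the agents who are hard to satisfy. We also modify the completion procedure, because the poorest agents now hold pairs instead of singletons.

\section{Related work}

\citet{plaut2020} proved that complete $1/2$-EFX allocations exist. The golden-ratio bounds combine an initial assignment with the envy-cycle elimination of \citet{lipton2004}. The use of a maximum-product matching is due to \citet{farhadi2021}.

The closest work is the first version of \citet{hv2026}, to which all our citations of specific results refer. We take from it the matching reduction, the insertion condition, and the notions of a trim and a watcher. We also take the idea of completing an allocation through source components and path transfers that may lower some utilities. Section~\ref{sec:completion} is an adaptation of that completion, and we prove it in full.

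\citet{amanatidis2024} obtained $2/3$-EFX for up to seven agents, and \citet{filos2026} extended this to eight. Their algorithms compare singletons and pairs on different scales and exchange them along paths. Section~\ref{sec:exchanges} combines that idea with the dual adjustment of the Hungarian method \citep{kuhn1955}.

\citet{markakis2023} obtained $2/3$-EFX when the agents agree on the set of $n$ best goods. They also isolated the completion lemma that we use for Theorem~\ref{thm:near}. With distinct favourites, that lemma and one round of picking give the factor $2/3$. \citet{kaviani2024} obtained $1/\sqrt2$ for restricted additive valuations. Exact EFX exists for three additive agents \citep{chaudhury2024}, but it can fail for submodular valuations \citep{akrami2026}.

\section{Preliminaries}

Let $N$ be the set of agents and $M$ the set of goods. Agent $i$ has an additive valuation $v_i\ge0$. A \emph{partial allocation} is a family $(B_i)_{i\in N}$ of disjoint bundles, and its \emph{pool} is the set of unassigned goods. We write $T+g$ and $T-g$ for adding and deleting a good.

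A \emph{trim} of $T$ is a set $T-h$ with $h\in T$. The deleted good may be worthless to the observer. A partial allocation is $(1/r)$-EFX if every agent $i$ values every trim of every bundle at most $r\,v_i(B_i)$.

Multiplying $v_i$ by a positive number $\lambda_i$ does not affect this property. We call $w_i=\lambda_iv_i$ a \emph{rescaled valuation}. If $m\le n$, singletons give a complete EFX allocation, so we assume $m>n$.

\section{Reduction, matching and preliminary estimates}

\subsection{Two known lemmas}

\begin{lemma}[{\citealp[Lemmas 4.1 and 4.2, and Section 11]{hv2026}}]\label{lem:matching}
With $O(n^2m^2)$ operations one can find either a complete EFX allocation, or a sub-instance with the following properties.
\begin{enumerate}
\item The agents and goods outside the sub-instance are allocated so that every complete $\beta$-EFX allocation of the sub-instance, $0<\beta\le1$, extends to one of the whole instance.
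\item The sub-instance comes with rescaled valuations and distinct goods $a_i$ such that, for all of its agents $i,j$ and all of its unmatched goods $g$,
\[
w_i(a_i)\ge1,\qquad w_i(a_j)\le w_j(a_j),\qquad w_i(g)\le1 .
\]
\end{enumerate}
For rational input the computation is strongly polynomial.
\end{lemma}

\begin{lemma}[{\citealp{markakis2023}}]\label{lem:ece}
Suppose that a partial allocation is $(1/r)$-EFX and that each agent $i$ values each pool good at most $(r-1)v_i(B_i)$. Then a complete $(1/r)$-EFX allocation can be found in polynomial time.
\end{lemma}

\begin{proof}
Rotate bundles along envy cycles until some bundle is unenvied, add a pool good to it, and repeat. Utilities never fall, and an enlarged bundle is worth at most $r\,v_i(B_i)$ to each agent $i$. The number of steps is polynomial \citep{lipton2004}.
\end{proof}

\subsection{Constants and the insertion condition}

Until Section~\ref{sec:mainproof}, fix $r$ with $3/2\le r\le8/5$ and $r^3\ge r+2$. Put $D=r^2-1$. Then
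\begin{equation}\label{eq:constants}
1<D\le r,\qquad rD\ge2,\qquad D+1=r^2>2,\qquad r(r-1)\ge\tfrac34 .
\end{equation}
A good $g$ satisfies the \emph{insertion condition} for agent $i$ at level $\ell$ if
\begin{equation}\label{eq:insertion}
\max\{D,\ell\}+w_i(g)\le r\ell .
\end{equation}
This is the pair of inequalities $D+w_i(g)\le r\ell$ and $w_i(g)\le(r-1)\ell$, so it survives any increase of $\ell$. If $\ell\ge D$, it holds whenever $w_i(g)\le\ell/2$.

\section{Proof overview}

After rescaling, every agent has utility at least one and every pool good is worth at most one. A singleton of price at most $r$ can safely take a second good. The difficult agents, called watchers, hold a singleton of price above $r$ and value some pool good too highly for \eqref{eq:insertion} to hold. Let $z$ be the value of that good to the watcher, and let $s$ be the value of their next-best pool good.

While other goods are being inserted, a watcher will see bundles worth up to about $z/(r-1)+s$. When their own good is inserted, they may have to accept a bundle worth only $D$. So we need $z/(r-1)+s\le rD$. In \citet{hv2026}, $s$ can be close to $0.3$ when $z=1$, and this term determines the factor $0.6477$.

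Section~\ref{sec:exchanges} achieves $z+s\le1$. Section~\ref{sec:passes} gives second goods to the cheap singletons, in an order that keeps the pairs of poor agents from being strongly envied by richer agents. Section~\ref{sec:completion} completes the allocation. Every remaining requirement then reduces to $rD\ge2$, which is the inequality $r^3\ge r+2$.

\section{Exchanges along tight paths}\label{sec:exchanges}

For a set $S$ of two goods, define its \emph{score} for agent $i$ by
\[
\sigma_i(S)=\min\Bigl\{w_i(S),\ \frac{\max_{g\in S}w_i(g)+(r-1)w_i(S)}{D}\Bigr\}.
\]
The score is proportional to $\lambda_i$ and is strictly increasing in the value of each of the two goods.

\begin{lemma}[Singletons and pairs]\label{lem:exchanges}
Starting from the matching of Lemma~\ref{lem:matching}, one can find rescaled valuations and a partial allocation into singletons and pairs, with pool $R_0$, such that the following hold.
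\begin{enumerate}
\item[(a)] Every utility is at least one. A good held as a singleton by $j$ is worth at most its \emph{price} $\pi_j=w_j(B_j)$ to every agent. Every other good is worth at most one to every agent.
\item[(b)] An agent $i$ holding a pair values each good of $R_0$ at most $w_i(B_i)/2$, and each such good satisfies \eqref{eq:insertion} for $i$ at level $w_i(B_i)$.
\item[(c)] If $i$ holds a singleton and $g\in R_0$ has $w_i(g)>r(r-1)$, then $w_i(g)+w_i(h)\le1$ for every other $h\in R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_i=w_i(B_i)$ if $B_i$ is a singleton, and $\rho_i=\sigma_i(B_i)$ if it is a pair. Give price $\rho_j$ to a good held as a singleton by $j$, and price one to every other good. We maintain the following invariant:
\begin{equation}\label{eq:invariant}
\text{every $\rho_i$ is at least one, and nobody values a good above its price.}
\end{equation}
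It holds at the start by Lemma~\ref{lem:matching}.

Call $i$ a \emph{root} if $\rho_i=1$. For $i\ne j$, draw a \emph{tight edge} $i\to j$ if $B_j$ is a singleton and $w_i(B_j)=\rho_j$. The state is \emph{normal} if every agent can be reached from a root along tight edges. No tight edge enters the holder of a pair, so in a normal state every such agent is a root.

\emph{Normalisation.}
Let $Z$ be the set of agents not reachable from a root. Multiply $\lambda_i$ for all $i\in Z$ by a common factor $\theta$. Decrease $\theta$ from one until a member of $Z$ becomes a root or a tight edge enters $Z$ from outside.

The only prices that fall are those of singletons held in $Z$. The values of the agents in $Z$ fall by the same factor. Agents outside $Z$ are covered by the stopping rule. Hence \eqref{eq:invariant} is preserved. Reachable agents stay reachable and $Z$ shrinks, so at most $n$ rounds give a normal state.

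\emph{Exchange.}
In a normal state, a pair $S$ is \emph{available} to $k$ if it lies in the pool, or if $k$ holds a pair and $S$ lies in the union of $B_k$ and the pool. Suppose that some available pair has $\sigma_k(S)>1$.

Take a simple tight path $i_0\to\dots\to i_p=k$ from a root $i_0$. If $k$ holds a pair, then $p=0$. Give $i_t$ the singleton of $i_{t+1}$ for each $t<p$, and give $S$ to $k$. The goods of $B_{i_0}$ that are not in $S$ return to the pool.

Each transferred singleton keeps its price, because the edges are tight. The goods of $S$ had price one. So did the goods of $B_{i_0}$, because $i_0$ was a root. Thus no price changes and \eqref{eq:invariant} is preserved. We then normalise again.

\emph{Termination.}
After this normalisation $\sigma_k(S)=1$. The factors $\lambda_i$ never increase, so $k$ never takes $S$ in a later exchange. There are therefore at most $n\binom m2$ exchanges.

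\emph{The final state.}
Part (a) follows from \eqref{eq:invariant}, since a score is at most the value of its pair.

For (b), let $i$ hold a pair with values $x\ge y$, and put $u=x+y$. Its score is one. A pool good worth more than $y$ could replace the worse good and raise the score, so every pool good is worth at most $y\le u/2$. Also $ru-y=x+(r-1)u\ge D$. These two facts give \eqref{eq:insertion}.

For (c), suppose that $S=\{g,h\}$ has $w_i(S)>1$. Then
\[
w_i(g)+(r-1)w_i(S)>r(r-1)+(r-1)=D .
\]
So $\sigma_i(S)>1$ and another exchange is possible, a contradiction.
\end{proof}

From now on the rescaled valuations are fixed.

\section{Two picking passes}\label{sec:passes}

Call an agent \emph{cheap} if they hold a singleton of price at most $r$.

In the first pass, as long as some cheap agent can reach utility at least $D$ by adding one pool good, such an agent adds their favourite pool good. In the second pass, each remaining cheap agent in turn adds their favourite pool good.

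Throughout both passes, every trim is worth at most $r$ to every agent and every utility is at least one. If the pool becomes empty, we already have a complete $(1/r)$-EFX allocation. Otherwise let $Q=(Q_i)$ be the resulting partial allocation, let $R\subseteq R_0$ be its pool, and put $u_i=w_i(Q_i)$. All remaining singletons have price above $r$.

An agent $i$ is a \emph{watcher} if $Q_i$ is a singleton and some $g_i\in R$ has value $z_i=w_i(g_i)>(r-1)u_i$. Any other agent is \emph{low} if $u_i<D$ and \emph{high} if $u_i\ge D$.

\begin{lemma}[The initial allocation]\label{lem:initial}
The allocation $Q$ has the following properties.
\begin{enumerate}
\item[(i)] If $i$ is not a watcher, every good of $R$ satisfies \eqref{eq:insertion} for $i$ at level $u_i$.
\item[(ii)] If $i$ is a watcher, then $r(r-1)<z_i\le1$ and $r<u_i<2z_i$. Every good of $R_0-g_i$ is worth at most $1-z_i<1/4$ to $i$. The good in $Q_i$ is worth less than $2$ to every agent.
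\item[(iii)] If $j$ is low, then $Q_j$ is a pair, and each of its goods is worth at most $D$ to every agent. Moreover, $w_i(Q_j)\le2$ for each watcher $i$, and $w_i(Q_j)\le r\max\{D,u_i\}$ for each other agent $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For pairs formed in Section~\ref{sec:exchanges}, use Lemma~\ref{lem:exchanges}(b). Suppose that $i$ added a good of value $y$ in one of the passes. Then $y\le1\le\pi_i$, and each good left in the pool is worth at most $y\le u_i/2$. Also $D+y\le r(1+y)\le ru_i$. Finally, if $i$ holds a singleton and is not a watcher, then $u_i>r\ge D$ and each good of $R$ is worth at most $(r-1)u_i$.

(ii) We have $u_i>r$ and $1\ge z_i>(r-1)u_i\ge u_i/2$. The remaining claims follow from Lemma~\ref{lem:exchanges}(a) and (c) and from \eqref{eq:constants}.

(iii) A low agent holds a pair, because $D\le r$. If that pair was formed in Section~\ref{sec:exchanges}, both goods are worth at most one to everybody, and $2\le rD$.

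Otherwise $Q_j=\{a,e\}$ was formed in the second pass. Here $a$ has price below $D$, and $e$ was still in the pool after the first pass. We bound $w_i(Q_j)\le D+w_i(e)$ for each kind of observer $i$.
\begin{itemize}
\item If $i$ held a pair before the second pass, then $w_i(e)\le u_i/2$. If $i$ picked in the second pass, then $w_i(e)<D-1\le D/2$, since $i$ could not act when the first pass ended. In both cases $w_i(Q_j)\le\frac32\max\{D,u_i\}$.
\item If $i$ is a watcher, then $e\ne g_i$, so $w_i(Q_j)\le D+1-z_i<r<2$.
\item If $i$ holds a singleton and is not a watcher, then $w_i(Q_j)\le D+1=r^2<ru_i$.\qedhere
\end{itemize}
\end{proof}

\section{Completing the allocation}\label{sec:completion}

\subsection{Admissible states}

A \emph{state} is a partial allocation $B$ in which each agent is labelled low, watcher or high. The only change of label is \emph{promotion} to high.

A watcher $i$ holds $Q_i$. A low agent $j$ holds $Q_j\cup E_j$ for some $E_j\subseteq R$. A good is \emph{free} if it lies in the pool or in the set $E_j$ of a low agent. The set of free goods starts as $R$ and will only shrink.

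The \emph{level} $\ell_i$ of an agent is $u_i$ if $i$ is low, and $w_i(B_i)$ otherwise. Thus a low agent does not rely on the goods of $E_i$. A state is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every agent $i$ values every trim of every bundle at most $r\ell_i$.
\item[(A2)] If $i$ is low, then $w_i(B_i)<D$. If $i$ is high, then $\ell_i\ge D$. In both cases every free good satisfies \eqref{eq:insertion} for $i$ at level $\ell_i$.
\item[(A3)] If $i$ is a watcher, then $g_i$ is free, and $i$ values at most $2$ every trim of every bundle that does not contain $g_i$. If $g_i\in E_j$ for a low agent $j$, then $w_i(Q_j)\le D$.
\end{enumerate}
The allocation $Q$ is admissible by Lemma~\ref{lem:initial} and the bound $r$ on its trims.

Each operation below ends with a \emph{clean-up}. First we promote every low agent whose utility is at least $D$. Then we promote every watcher $i$ for whom $g_i$ is no longer free.

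Every promotion, in an operation or in a clean-up, will be of one of three kinds. In each of them the promoted agent satisfies (A2).
\begin{itemize}
\item A low agent has utility at least $D$. Their level rises, so \eqref{eq:insertion} is kept.
\item A watcher $i$ has utility at least $D$, and $g_i$ is not free. Then each free good is worth less than $1/4\le D/2$ to $i$.
\item A watcher $i$ has utility at least $1+z_i$. This exceeds $u_i>D$, and each free good is worth at most $z_i\le(1+z_i)/2$ to $i$.
\end{itemize}

No operation will lower the utility of a high agent. Together with Lemma~\ref{lem:initial}(iii) and $rD\ge2$, this gives
\begin{equation}\label{eq:core}
w_i(Q_j)\le r\ell_i\qquad\text{whenever $j$ is low and $i$ is not.}
\end{equation}

\subsection{The graph for an unassigned good}

Fix a pool good $g$. A watcher $i$ is \emph{active} if $g_i=g$. Define thresholds
\[
t_i=\begin{cases}
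D,& i\text{ is low or an active watcher},\\
1+z_i,& i\text{ is any other watcher},\\
\ell_i,& i\text{ is high}.
\end{cases}
\]
For $i\ne j$, draw an edge $i\to j$ if $w_i(B_j)>t_i$. Every threshold is at least $D$. Except for active watchers, it is also at least the agent's current utility.

\begin{lemma}\label{lem:add}
Let $w_i(T)\le t_i$, and let $h$ be a free good.
\begin{enumerate}
\item If $i$ is not a watcher, or if $h=g$, then $w_i(T+h)\le r\ell_i$.
\item If $i$ is a watcher and $h\ne g_i$, then $w_i(T+h)\le2\le r\ell_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a low or high agent, $t_i=\max\{D,\ell_i\}$, so the first claim is (A2). For a watcher, $t_i\le1+z_i$ and $w_i(h)\le1-z_i$ when $h\ne g_i$. This proves the second claim, and also the first for watchers who are not active. For an active watcher and $h=g$, we have $t_i+z_i\le D+1=r^2<r\ell_i$.
\end{proof}

\begin{lemma}[Completion]\label{lem:complete}
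From the state $Q$, a sequence of $O(n^2m)$ operations that preserve admissibility leads to a complete $(1/r)$-EFX allocation.
\end{lemma}

\begin{proof}
Take an admissible state with a pool good $g$, and form the graph above.

\emph{Case 1: some cycle contains no active watcher.}
Give each agent on the cycle the bundle of their successor, and promote those who are not yet high. Each of them receives more than their threshold. The collection of bundles is unchanged and no level falls, so the state is admissible after the clean-up.

In the remaining cases every cycle contains an active watcher. Let $C$ be a strongly connected component with no incoming edge. Then
\begin{equation}\label{eq:source}
w_i(B_j)\le t_i\qquad(i\notin C,\ j\in C).
\end{equation}

\emph{Case 2: $C=\{j\}$ and $j$ is not a watcher.}
Add $g$ to $B_j$. Every agent, including $j$, valued the old bundle at most at their threshold. Lemma~\ref{lem:add} therefore gives (A1) and the trim bound in (A3). If $j$ is low, each active watcher $i$ has $w_i(Q_j)\le t_i=D$. This is the last condition of (A3).

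\emph{Case 3: $C$ contains a watcher $k$ and no low agent.}
Move the free good $g_k$ into $B_k$ and promote $k$. If $g_k$ is taken from a low agent, that agent's level is unaffected. The clean-up promotes every watcher $i$ with $g_i=g_k$.

The new bundle is a pair, and its trims are worth at most $2\le rD$ to everybody. This suffices for high agents and watchers. A low agent lies outside $C$, so by \eqref{eq:source} they value the good of $Q_k$ at most $D\le r$. They value $g_k$ at most one. The new state is admissible.

\emph{Case 4: $|C|\ge2$ and $C$ contains a low agent.}
This is the last case, because a component with at least two agents contains a cycle and hence a watcher.

The low agents induce an acyclic subgraph, and no edge enters $C$. So we can choose a low agent $j\in C$ with no incoming edge from any low agent. Choose an inclusion-minimal set $H\subseteq E_j$ such that
\[
S=(Q_j+g)\cup H\quad\text{satisfies}\quad w_k(S)>t_k\quad\text{for some }k\in C .
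\]
Such a set exists, because some member of $C$ has an edge to $j$. By minimality,
\begin{equation}\label{eq:minimal}
w_i(S-h)\le t_i\qquad(i\in C,\ h\in H).
\end{equation}

Among the agents $k\in C$ with $w_k(S)>t_k$, choose one at the least distance from $j$. Take a shortest path from $j$ to $k$. It lies in $C$ and may have length zero. Give $S$ to $k$, and give each other agent on the path the bundle of their successor. Return $E_j\setminus H$ to the pool. Promote the agents on the path who are not yet high.

Each agent on the path receives more than their threshold. The good $g$ is no longer free, so every active watcher is high after the clean-up. It remains to check the trim bounds in (A1) and (A3).

\emph{Old bundles.}
The only agents whose level can fall are active watchers on the path, and their new level exceeds $D$. The good $g$ was unassigned, so by (A3) they value every old trim at most $2\le rD$. All other bounds on surviving bundles are unchanged.

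\emph{The bundle $S$, for agents on the path or outside $C$.}
Agent $k$ holds $S$. Any other agent $i$ on the path is closer to $j$ than $k$ is. Hence $w_i(S)\le t_i$, which is below their new level. For $i\notin C$ we have $S\subseteq B_j+g$, so \eqref{eq:source} and Lemma~\ref{lem:add} apply.

\emph{The bundle $S$, for an agent $i\in C$ off the path.}
There are three possibilities.
\begin{itemize}
\item Suppose that $H$ contains a good $h$, with $h\ne g_i$ if $i$ is a watcher. Apply Lemma~\ref{lem:add} to $S-h$ and $h$, using \eqref{eq:minimal}. This bounds the whole of $S$ as required.
\item Suppose that $i$ is a watcher and $H=\{g_i\}$. Then $g\ne g_i$, and $w_i(Q_j)\le D$ by (A3). Hence
\[
w_i(S)\le D+(1-z_i)+z_i=r^2<r\ell_i .
\]
The clean-up promotes $i$, so the bound of $2$ is not needed.
\item Suppose that $H=\emptyset$. The trims of $S$ are $Q_j$ and the two sets $\{e,g\}$ with $e\in Q_j$. Since $w_i(e)\le D\le t_i$, Lemma~\ref{lem:add} handles the last two. If $i$ is low, the choice of $j$ gives $w_i(Q_j)\le D\le r\ell_i$. If $i$ is high, use \eqref{eq:core}. If $i$ is a watcher, then $w_i(Q_j)\le2$ by Lemma~\ref{lem:initial}(iii).
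\end{itemize}
Thus the new state is admissible.

\emph{Progress.}
Case~3, Case~4, and any rotation involving an agent who is not high all promote somebody. Together they occur at most $n$ times. Case~2 removes a good from the pool, and only Case~4 returns goods to it. So Case~2 occurs at most $m(n+1)$ times.

To count the rotations among high agents we use the potential of \citet[Section 11]{hv2026}. Let $\Phi$ be the number of ordered pairs $(i,j)$ with $w_i(B_j)>w_i(B_i)$. Such a rotation permutes the bundles and strictly improves each participant, so it lowers $\Phi$. Case~2 raises $\Phi$ by at most $n$, and every other operation raises it by at most $n^2$. Since $0\le\Phi\le n^2$, there are $O(n^2m)$ such rotations.

The process therefore ends with an empty pool. Levels never exceed utilities, so (A1) shows that the final allocation is $(1/r)$-EFX.
\end{proof}

\section{Proofs of the main theorems}\label{sec:mainproof}

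\subsection{The general guarantee}

\begin{proof}[Proof of the existence claim in Theorem~\ref{thm:main}]
The function $x^3-x-2$ is increasing for $x\ge1$. It is negative at $3/2$ and positive at $8/5$. Let $r^*=1.521379\ldots$ be its root in this interval. Then $\alpha=1/r^*$ satisfies $2\alpha^3+\alpha^2=1$.

Every $r\in[r^*,8/5]$ meets our standing assumptions. For such an $r$, apply Lemma~\ref{lem:matching}, then Lemma~\ref{lem:exchanges}, then the two passes, and then Lemma~\ref{lem:complete}. This gives a complete $(1/r)$-EFX allocation of the sub-instance, which extends to the whole instance. Take $r=r^*$.
\end{proof}

\subsection{Factors above $1/\sqrt2$}

We prove a slightly more general form of Theorem~\ref{thm:near}. It also covers every instance in which no price $w_j(a_j)$ from Lemma~\ref{lem:matching} lies strictly between $\gamma$ and $1+2/\gamma$.

\begin{proposition}\label{prop:gap}
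Let $1\le\gamma\le\sqrt2$. Suppose we are given rescaled valuations and distinct goods $a_i$ such that $w_i(a_i)\ge1$ for all $i$, and every unmatched good is worth at most one to every agent. Suppose also that each agent $j$ satisfies one of the following:
\begin{enumerate}
\item $w_i(a_j)\le\gamma$ for every agent $i$;
\item $w_j(a_j)\ge1+2/\gamma$.
\end{enumerate}
Then a complete $\frac{\gamma+2}{2\gamma+2}$-EFX allocation can be computed in polynomial time.
\end{proposition}

\begin{proof}
In this proof put $r=(2\gamma+2)/(\gamma+2)$ and $c=\gamma/2$. Direct calculation gives
\[
r\ge\max\{\gamma,\tfrac43\},\qquad r(1+c)=\gamma+1,\qquad
\frac{r-1}{2-r}=c,\qquad \frac1{r-1}=1+\frac2\gamma .
\]
Let $J$ be the set of agents who satisfy the first alternative. Give $a_i$ to each agent $i$.

\emph{Second goods.}
Give each agent of $J$ at most one unmatched good. Write $y_i$ for its value to $i$, with $y_i=0$ if there is none. Choose this assignment to maximise
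\[
\sum_{i\in J}\min\{y_i,c\}.
\]
This is a maximum-weight bipartite matching problem.

Next, while some $i\in J$ values a pool good above $y_i$, let $i$ take it in place of their second good. This happens at most $nm$ times and keeps the sum maximal. Let $R'$ be the resulting pool. Then $w_i(g)\le y_i$ for all $i\in J$ and $g\in R'$.

\emph{Third goods.}
Visit each $j\in J$ once. If $j$'s favourite pool good $e_j$ is worth more than $(r-1)(1+y_j)$, give it to $j$. In that event $y_j\ge w_j(e_j)$, so $w_j(e_j)>(r-1)(1+w_j(e_j))$. Hence
\begin{equation}\label{eq:third}
y_j\ge w_j(e_j)>c .
\end{equation}

\emph{The remaining pool.}
An agent with three goods values each remaining good at most one third of their utility, and $1/3\le r-1$. Any other agent of $J$ values each remaining good at most $(r-1)(1+y_j)$. An agent outside $J$ has utility at least $1/(r-1)$. So the condition of Lemma~\ref{lem:ece} on pool goods holds.

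\emph{Approximate EFX.}
The trims of a pair are worth at most $\gamma\le r$ to everybody. Consider a triple $\{a_j,b_j,e_j\}$, where $b_j$ is the second good of $j$. Its trims are worth at most $\gamma+1=r(1+c)$. This suffices for agents outside $J$, and for agents $i\in J$ with $y_i\ge c$.

Let $i\in J$ have $y_i<c$. Then $w_i(e_j)\le y_i$, because $e_j\in R'$. We claim that $w_i(b_j)\le y_i$ as well. Otherwise, change the assignment of second goods by giving $b_j$ to $i$ and $e_j$ to $j$. By \eqref{eq:third} the term of $j$ in the sum remains $c$, while the term of $i$ increases. This contradicts maximality.

Every trim of the triple is therefore worth at most $\gamma+y_i\le r(1+y_i)$ to $i$. The partial allocation is $(1/r)$-EFX, and Lemma~\ref{lem:ece} completes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
An agent who values every good at zero is satisfied by any allocation. We may therefore give such an agent value one for $a_i$ and zero for all other goods.

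A matching as in the hypothesis can be found by bipartite matching. While some agent prefers an unmatched good to their matched good, exchange the two. This happens at most $nm$ times and preserves the hypothesis.

Rescale so that $w_i(a_i)=1$. Unmatched goods are now worth at most one, and all goods are worth at most $\gamma$. Proposition~\ref{prop:gap} applies.
\end{proof}

\section{The allocation algorithm and its running time}

The algorithm of Theorem~\ref{thm:main} has four stages.
\begin{enumerate}
\item Compute the sub-instance and the matching of Lemma~\ref{lem:matching}.
\item Alternate normalisations and exchanges until no available pair has score above one.
\item Run the two picking passes.
\item While the pool is nonempty, apply the relevant case in the proof of Lemma~\ref{lem:complete}.
\end{enumerate}

\begin{proof}[Proof of the algorithmic claims in Theorem~\ref{thm:main}]
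Stage~1 takes $O(n^2m^2)$ operations.

In Stage~2, an agent's best available pair consists of their two most valuable available goods. An exchange can therefore be found with $O(nm)$ operations. A normalisation has at most $n$ rounds, each costing $O(n^2)$. There are $O(nm^2)$ exchanges, so the stage costs $O(n^2m^3+n^4m^2)$.

Stage~3 costs $O(n^2m)$.

In Stage~4, the values of all bundles, the graph, and the required component, cycle or path can be computed with $O(nm)$ operations. To find $H$, start from $E_j$ and examine each good once. Delete it if some member of $C$ still values the resulting set $S$ above their threshold. Valuations are monotone, so the result is inclusion-minimal. This also costs $O(nm)$. By Lemma~\ref{lem:complete}, the stage costs $O(n^3m^2)$.

Now let the input be rational, and fix a factor $\alpha'<\alpha$. Run the algorithm with a fixed rational $r\in[r^*,8/5]$ such that $1/r\ge\alpha'$.

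In a normal state, the factor $\lambda_i$ of a root is the reciprocal of an unscaled value or score. A tight edge $i\to j$ gives $\lambda_j=\lambda_iv_i(B_j)/v_j(B_j)$. Hence every factor is a product of $O(n)$ numbers of polynomial length. During a normalisation, each factor in $Z$ is its starting value multiplied by the ratio of the final to the starting factor of an agent who has just left $Z$. It therefore has polynomial length too.

Every other number is obtained from these factors, sums of input values, and fixed constants by a bounded number of operations. The algorithm is strongly polynomial.
\end{proof}

\end{document}
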